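\documentclass[11pt,a4paper]{article}

\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\lan{\langle}
\def\ran{\rangle}
\def\dint{\textup{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bfseries The number of lattice point configurations\\ of a convex body in higher dimensions}
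\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $K\subset\RR^d$, $d\geq 3$, be a convex body with real-analytic boundary. It is shown that the number of subsets of $\ZZ^d$ cut out by translates of $RK$, counted up to lattice translations, is asymptotic to $\vol(\Pi K)R^{d(d-1)}$, as $R\to\infty$, where $\Pi K$ is the projection body of $K$. The error term saves a power of $R$, and no general position assumption on $K$ or $R$ is made. In particular, there are asymptotically $\frac43\pi^4R^6$ different digital balls of radius $R$ in $\RR^3$.
\end{abstract}

\section{Introduction and statement of the main result}

\subsection{Introduction}

When a convex body is moved by translations, the set of lattice points inside it changes. The cardinality of this set has been studied in geometric probability and number theory since the work of Kendall~\cite{Kendall}. A different question is how many sets occur. In the language of image analysis, one asks for the number of digital pictures of an object whose position relative to the grid is unknown.

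In the plane this problem was investigated by Huxley and \v{Z}uni\'c. They proved in~\cite{HZ06} that a disc of radius $R$ has asymptotically $4\pi R^2$ different digitisations. In~\cite{HZ10} they showed that for a strictly convex set the number is asymptotic to the area of the difference set, provided that no translate has three lattice points on its boundary. This hypothesis is called the Triangle Condition. For the disc it could be removed by means of Gaussian integers, but for other smooth sets violating it they obtained only a lower bound of smaller order. We refer to~\cite{HZ13} for the variant in which dilations are allowed, and to Baudrier and Mazo~\cite{BM} for upper bounds for more general planar sets.

In dimensions $d\geq3$ we are not aware of an asymptotic formula for any smooth convex body, not even for the ball. The analogue of the Triangle Condition would forbid $d+1$ lattice points on the boundary of a translate. For balls it fails for \emph{every} large radius, since the vertices of a $(d-1)$-dimensional unit cube lie on spheres of all large radii. In this paper we solve the counting problem, without any condition of this kind, for all convex bodies with analytic boundary.

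\subsection{Definition of configurations}

Fix $d\geq3$ and a convex body $K\subset\RR^d$ whose boundary $M$ is a real-analytic submanifold of $\RR^d$. We may assume that the origin is an interior point of $K$. For $R>0$ and $v\in\RR^d$ put
$$
J(v):=(RK+v)\cap\ZZ^d.
$$
A \textbf{configuration} is an equivalence class of such sets under translations by vectors of $\ZZ^d$. The number of configurations is denoted by $N_K(R)$. The \textbf{cell} $\Omega(J)$ of a set $J$ is the closure of $\{v\in\RR^d:J(v)=J\}$.

We write $\nu(p)$ for the outer unit normal at $p\in M$. The \textbf{projection body} $\Pi K$ is the zonoid whose support function at a unit vector $u$ is the $(d-1)$-volume of the projection of $K$ onto $u^\perp$. By the volume formula for zonoids (see~\cite[Section~5.3]{Schneider}),
\begin{equation}\label{eq:zonoid}
\vol(\Pi K)=\frac1{d!}\int_{M^d}|\det(\nu(p_0),\ldots,\nu(p_{d-1}))|\,\dint p,
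\end{equation}
where $M^d$ is the $d$-th Cartesian power of $M$ and $\dint p$ is the product of the surface measures.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $K\subset\RR^d$, $d\geq3$, be a convex body with real-analytic boundary. Then there is $\delta=\delta(K)>0$ such that
$$
N_K(R)=\vol(\Pi K)\,R^{d(d-1)}+O_K\big(R^{d(d-1)-\delta}\big),\qquad\text{as }R\to\infty.
$$
\end{theorem}

For the unit ball the constant equals $\kappa_d\kappa_{d-1}^d$, where $\kappa_j$ is the volume of the $j$-dimensional unit ball. For $d=3$ this is $\frac43\pi^4$. A linear change of coordinates extends the theorem to an arbitrary lattice $\Lambda$, with the constant divided by $(\det\Lambda)^{d-1}$. The proof applies to $d=2$ as well. It also describes a configuration chosen at random.

\begin{corollary}\label{cor:typical}
Let $J$ represent a configuration chosen uniformly from all $N_K(R)$ configurations. With probability tending to $1$, as $R\to\infty$, the cell $\Omega(J)$ has a unique point $v$ with smallest last coordinate, and $RM+v$ contains exactly $d$ lattice points $z_0,\ldots,z_{d-1}$. If these are listed in uniformly random order, then the law of $((z_i-v)/R)_{i=0}^{d-1}$ converges weakly to the distribution on $M^d$ with density
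$$
\frac{|\det(\nu(p_0),\ldots,\nu(p_{d-1}))|}{d!\,\vol(\Pi K)}.
$$
\end{corollary}

The constant in Theorem~\ref{thm:main} has a simple heuristic explanation. The set $J(v)$ changes when $v$ crosses one of the hypersurfaces $z-RM$, $z\in\ZZ^d$. Inside a unit cube these are almost flat, and their total area and their directions are those of $-RM$. A Poisson hyperplane tessellation with these characteristics has $\vol(\Pi K)R^{d(d-1)}$ vertices per unit volume. It has equally many cells, because each vertex is the lowest point of exactly one cell; see~\cite[Section~10.3]{SW}. Our arrangement, however, is deterministic. The difficulty is to prove, for each individual $R$, that only a small proportion of its vertices lie on more than $d$ hypersurfaces. Such vertices correspond to integer points on a hypersurface in $\RR^{d^2}$. Even a bound of order $R^{d^2-2}$ for these points, as in dimension growth estimates, would be far larger than the main term.

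We use two different arguments. If $M$ is not algebraic, we follow the strategy of Pila and Zannier~\cite{PZ}: the counting method of Pila and Wilkie~\cite{PW} reduces the problem to semialgebraic families of degenerate vertices, and we show that there are no large ones. If $M$ is algebraic, Hilbert's irreducibility theorem shows that an additional hypersurface through a vertex usually passes through all complex intersection points of the $d$ given hypersurfaces. This forces a linear relation between translates of the equation of $M$, and such relations can be counted by a sieve. Both arguments use analyticity, and we make no claim about boundaries that are merely smooth.

\medbreak

Section~\ref{sec:vertices} reduces Theorem~\ref{thm:main} to a bound for degenerate vertices. This bound is proved in Section~\ref{sec:trans} for non-algebraic and in Section~\ref{sec:alg} for algebraic boundaries. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:typical} are completed in Section~\ref{subsec:end}.

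\section{Configurations and vertices}\label{sec:vertices}

We first state the counting results that we take from the literature. Then we compare the number of configurations with the number of vertices.

\subsection{Counting tools}

A set is called \textbf{definable} if it is globally subanalytic, that is, definable in the o-minimal structure $\RR_{\rm an}$; see~\cite{DM}. In particular $M$, $\nu$ and the gauge function $g$ of $K$ are definable. The function $g$ is analytic on $\RR^d\setminus\{0\}$. Discrete definable sets are finite, and the finite members of a definable family have bounded cardinality. A Nash map is an analytic semialgebraic map, and a Nash cell is a cell of a cylindrical decomposition given by Nash functions; see~\cite{BCR}. Semialgebraic sets have \emph{bounded complexity} if they are described by boundedly many polynomials of bounded degree. Such sets form a definable family.

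Heights of algebraic numbers are absolute multiplicative heights. The height of a point or of a polynomial is the largest height of a coordinate or of a coefficient. For $B\geq2$ we put $[B]^s:=\ZZ^s\cap[-B,B]^s$. A non-zero complex polynomial of bounded degree has $O(B^{s-1})$ zeros in $[B]^s$. We also need the following results.

\begin{itemize}
\item[(A)] (Barroero and Widmer~\cite{BW}.) If $X\subset[-B,B]^s$ belongs to a fixed definable family, then $\#(X\cap\ZZ^s)=\vol(X)+O(B^{s-1})$.

\item[(B)] (Pila~\cite{Pila95}.) An irreducible variety $W\subset\CC^s$ of dimension $j$ contains $O(B^j)$ points of $[B]^s$, and only $O(B^{j-1/3})$ if it is not an affine subspace. The constants depend only on $s$ and $\deg W$. (Pila's exponent is $j-1+1/\deg W+\eps$. If $W$ is not defined over $\RR$, one passes to $W\cap\overline W$.)

\item[(C)] (The main lemma of Pila and Wilkie~\cite[Section~6]{PW}.) Let $\eps>0$, and let $Y\subset\RR^j$ belong to a fixed bounded definable family of sets of dimension less than $j$. Then the rational points of $Y$ of height at most $B$ lie on $O(B^\eps)$ algebraic hypersurfaces of bounded degree.

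\item[(D)] (Walkowiak~\cite{Walkowiak}.) Let $h\in\ZZ[T,Y]$ be irreducible, with $\deg_Yh\geq2$, degree at most $C$ and height at most $B^C$. Then $h(t,Y)$ is reducible over $\QQ$ for only $O_C(B^{2/3})$ integers $|t|\leq B$. (Walkowiak's bound is $B^{1/2}$ times powers of $\log B$ and of the logarithm of the height.)
\end{itemize}

From (C) one obtains a version of Pila's block theorem~\cite{Pila11}. We include the short deduction, since we need the bound on the complexity.

\begin{lemma}\label{lem:blocks}
Let $\eps>0$, and let $H\subset\RR^s$ belong to a fixed bounded definable family. There are $O(B^\eps)$ Nash cells $X$ of bounded complexity such that every rational point of $H$ of height at most $B$ lies, for one of these cells, in the interior of $X\cap H$ relative to $X$.
\end{lemma}
\begin{proof}
Start with $X=\RR^s$. Given a Nash cell $X$ of dimension $j$ and bounded complexity, the points of $X\cap H$ that are not interior relative to $X$ form a definable set $Y$ of dimension less than $j$. Some coordinate projection to $\RR^j$ is injective on $X$. Apply (C) to the image of $Y$. The preimages in $X$ of the resulting hypersurfaces split into $O(B^{\eps/s})$ Nash cells of bounded complexity and dimension less than $j$. Repeat the construction with these cells. It stops after at most $s$ steps, since $Y$ is empty if $j=0$.
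\end{proof}

\subsection{Vertices and exceptional tuples}

Throughout the paper we put
$$
n:=d(d-1).
$$
Points of $\RR^n$ or $\CC^n$ are written as tuples $a=(a_1,\ldots,a_{d-1})$ of $d$-dimensional vectors, and we always set $a_0:=0$. Define
$$
\pi(x_0,\ldots,x_{d-1}):=(x_1-x_0,\ldots,x_{d-1}-x_0).
$$
If $p\in M^d$ and $a=R\pi(p)\in\ZZ^n$, then the lattice points $a_0,\ldots,a_{d-1}$ lie on $RM+v$ with $v=-Rp_0$. We call $a\in\ZZ^n$ \textbf{exceptional} if some translate of $RM$ contains $a_0,\ldots,a_{d-1}$ and a lattice point $b\notin\{a_0,\ldots,a_{d-1}\}$. The set of exceptional tuples is denoted by $\cE(R)$.

Let $Z$ be the set of critical values of $\pi:M^d\to\RR^n$. It is compact, definable and of measure zero. For $a\notin Z$ let $m(a)$ be the number of preimages of $a$ in $M^d$. The function $m$ is bounded and definable. Finally, put
$$
\cV(R):=\{p\in M^d:R\pi(p)\in\ZZ^n,\ \pi(p)\notin Z\}.
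$$

\begin{lemma}\label{lem:vertices}
We have $\#\cV(R)=d!\,\vol(\Pi K)R^n+O(R^{n-1})$ and $\#(RZ\cap\ZZ^n)=O(R^{n-1})$.
\end{lemma}
\begin{proof}
The map $M^d\times\RR^d\to(\RR^d)^d$, $(p,v)\mapsto(p_i+v)_i$, has Jacobian $|\det(\nu(p_0),\ldots,\nu(p_{d-1}))|$. Composing it with the volume preserving map $x\mapsto(x_0,\pi(x))$, we see that this is also the Jacobian of $\pi$ on $M^d$. By the area formula and~\eqref{eq:zonoid}, $\int m(a)\,\dint a=d!\,\vol(\Pi K)$. It remains to apply (A) to the dilates of $Z$ and of the level sets of $m$.
\end{proof}

\subsection{Reduction to exceptional tuples}

The next result is the higher-dimensional counterpart of the count under the Triangle Condition in~\cite{HZ10}.

\begin{proposition}\label{prop:reduction}
There is $\delta>0$ such that $N_K(R)=\vol(\Pi K)R^n+O(R^{n-\delta}+\#\cE(R))$.
\end{proposition}
\begin{proof}
Let $R$ be large. Choose $c$ such that $cK$ contains the centred ball of radius $\sqrt d$. Every point of $(R-c)K+v$ is within distance $\sqrt d$ of $J(v)$. So $J(v)\neq\emptyset$, and the support functions of $J(v)$ and $RK+v$ differ by $O(1)$ on the unit sphere. It follows that
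\begin{equation}\label{eq:diam}
\operatorname{diam}\Omega(J)=O(1).
\end{equation}

\emph{Upper bound.} For $L\in\NN$ let $\cJ:=\{J(v):v\in[0,L)^d\}$, and let $\Gamma$ be the union of these sets. Then $\#\cJ\geq L^dN_K(R)$ and $\#\Gamma\leq(L+O(R))^d$. Choose radii $r_z\in(R,R+\eta)$, $z\in\Gamma$, where $\eta\in(0,1)$ is small in terms of $R$ and $L$. For $J\in\cJ$ the set
$$
\Omega'(J):=\{v:g(z-v)\leq r_z\text{ for }z\in J,\ \ g(z-v)\geq r_z\text{ for }z\in\Gamma\setminus J\}
$$
is compact, and it is non-empty if $\eta$ is small. By Sard's theorem, the radii can be chosen such that for each $I\subset\Gamma$ the gradients $\nabla g(z-v)$, $z\in I$, are linearly independent on
$$
\Sigma_I:=\{v:g(z-v)=r_z\text{ for all }z\in I\}.
$$
Thus $\Sigma_I$ is a manifold of dimension $d-\#I$, and it is empty if $\#I>d$. Again by Sard's theorem, there is a vector $\ell\neq0$ which is a regular value of all the maps
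$$
\Sigma_I\times\RR^I\to\RR^d,\qquad(v,\lambda)\mapsto\sum_{z\in I}\lambda_z\nabla g(z-v),
$$
and which has no preimage with a vanishing coordinate $\lambda_z$. For each $I$ the preimage of $\ell$ is discrete and belongs to a fixed definable family, so it has $O(1)$ elements.

For $J\in\cJ$ let $v$ minimise $\lan\ell,\cdot\,\ran$ on $\Omega'(J)$, and let $I$ be the set of constraints that are active at $v$. By the Lagrange multiplier rule, $\ell$ has a preimage $(v,\lambda)$ with $\lambda_z>0$ for $z\in I\cap J$ and $\lambda_z<0$ for $z\in I\setminus J$. Hence $(I,v,\lambda)$ determines $J$, and it suffices to count these triples.

The set $I$ is non-empty and has diameter $O(R)$. So there are $O(\#\Gamma\cdot R^{n-d})$ triples with $\#I<d$. If $\#I=d$, order $I$ as $(z_0,\ldots,z_{d-1})$ and put $a=\pi(z_0,\ldots,z_{d-1})$. By Lemma~\ref{lem:vertices}, the tuples with $a\in RZ$ contribute $O(\#\Gamma\cdot R^{n-1})$. For the other tuples the system $g(z_i-v)=R$, $0\leq i<d$, has exactly $m(a/R)$ solutions, all of them non-degenerate. Since $v\mapsto(g(z_i-v))_i$ is proper, we have $\#\Sigma_I\leq m(a/R)$ if $\eta$ is small. Altogether,
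$$
L^dN_K(R)\leq(L+O(R))^d\Big(\frac{\#\cV(R)}{d!}+O(R^{n-1})\Big),
$$
with constants independent of $L$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:upper}
N_K(R)\leq\vol(\Pi K)R^n+O(R^{n-1}).
\end{equation}

\emph{Lower bound.} For $p\in M^d$ write $\nu_i=\nu(p_i)$. Let $\Theta(p)$ be the product of $\det(\nu_0,\ldots,\nu_{d-1})$ and the $d$ determinants in which one $\nu_i$ is replaced by the last standard basis vector $e_d$. Put $\tau:=R^{-1/4}$. We call $p\in\cV(R)$ \textbf{good} if $|\Theta(p)|\geq\tau$ and $R\pi(p)\notin\cE(R)$. This property is invariant under permutations of the $p_i$.

The function $\Theta$ is analytic and not identically zero on the compact connected manifold $M^d$. By the \L{}ojasiewicz inequality, $\{|\Theta|<\tau\}$ has measure $O(\tau^\kappa)$ for some $\kappa>0$, and so does its image under $\pi$. By (A) and the boundedness of $m$, all but $O(R^{n-\delta}+\#\cE(R))$ elements of $\cV(R)$ are good.

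Let $p$ be good, $a=R\pi(p)$ and $v=-Rp_0$. The only lattice points on $RM+v$ are $a_0,\ldots,a_{d-1}$, and for $\|h\|=O(1)$ we have
\begin{equation}\label{eq:taylor}
g(a_i-v-h)=R-\|\nabla g(p_i)\|\lan\nu_i,h\ran+O(\|h\|^2/R).
\end{equation}
Write $e_d=\sum_i\lambda_i\nu_i$. Each factor of $\Theta(p)$ has modulus between $\tau$ and $1$. Hence Cramer's rule gives $\tau\leq|\lambda_i|\leq1/\tau$ and $\sum_i|\lan\nu_i,h\ran|\geq\tau\|h\|$. Choose $h_0$ with $\lan\nu_i,h_0\ran=\sgn\lambda_i$ for all $i$. For small $s>0$ the set $J_p:=J(v+sh_0)$ does not depend on $s$, and it contains $a_i$ if and only if $\lambda_i>0$. In particular $v\in\Omega(J_p)$.

If $v+h\in\Omega(J_p)$, then~\eqref{eq:diam} and~\eqref{eq:taylor} give $\sgn(\lambda_i)\lan\nu_i,h\ran\geq-O(\|h\|^2/R)$. Therefore
$$
\lan e_d,h\ran=\sum_i\lambda_i\lan\nu_i,h\ran\geq\tau^2\|h\|-O\Big(\frac{\|h\|^2}{\tau R}\Big).
$$
This is positive for $h\neq0$, because $\|h\|=O(1)$ and $\tau^3R\to\infty$. So $v$ is the unique lowest point of $\Omega(J_p)$. Consequently, the configuration of $J_p$ determines $v$ modulo $\ZZ^d$, and hence it determines $p$ up to a permutation. Thus $d!\,N_K(R)$ is at least the number of good points, and Lemma~\ref{lem:vertices} completes the proof.
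\end{proof}

\section{Exceptional tuples for non-algebraic boundaries}\label{sec:trans}

In this section we assume that no non-zero polynomial vanishes on $M$. Since $M$ is analytic and connected, the same holds for every non-empty open subset of $M$. Consider the bounded definable set
$$
H:=\big\{(\pi(p),q-p_0):p\in M^d,\ q\in M\setminus\{p_0,\ldots,p_{d-1}\}\big\}\subset\RR^n\times\RR^d.
$$
Then $\cE(R)$ is the projection of $RH\cap\ZZ^{n+d}$ to $\RR^n$.

\subsection{Semialgebraic families of degenerate vertices}

\begin{lemma}\label{lem:families}
Let $U\subset\RR^n\times\RR$ be an open ball, and let $\beta:U\to\RR^d$ be a Nash map such that $(a,\beta(a,t))\in H$ for all $(a,t)\in U$. Then $\beta$ does not depend on $t$, and $\beta$ is not affine.
\end{lemma}
\begin{proof}
Over a small ball disjoint from $Z$, the map $\pi:M^d\to\RR^n$ has finitely many analytic inverse branches $a\mapsto p(a)$. The closed sets $\{(a,t):p_0(a)+\beta(a,t)\in M\}$ belonging to these branches cover the part of $U$ above this ball, so one of them has an interior point. Hence there are a non-empty open set $P\subset M^d$ and an open interval $T$ such that
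\begin{equation}\label{eq:q}
q:=p_0+\beta(\pi(p),t)\in M\setminus\{p_0,\ldots,p_{d-1}\}\qquad\text{for all }p\in P,\ t\in T.
\end{equation}

Suppose that $\partial_t\beta$ is not identically zero. By shrinking $U$ beforehand, we may assume that it vanishes nowhere. Fix $t\in T$. Let $A_i$ be the derivative of $x\mapsto x_0+\beta(\pi(x),t)$ with respect to $x_i\in\RR^d$. These $d\times d$ matrices are Nash functions of $a=\pi(x)$, and their sum is the identity matrix. Differentiating~\eqref{eq:q} with respect to $t$ and to $p_i\in M$, we find real numbers $\lambda_i=\lambda_i(p)$ with
$$
\lan\nu(q),\partial_t\beta\ran=0,\qquad A_i^{\top}\nu(q)=\lambda_i\nu(p_i),\quad 0\leq i<d.
$$
Since $\sum_iA_i^\top\nu(q)=\nu(q)\neq0$, we can shrink $P$ so that $\lambda_i\neq0$ on $P$ for a fixed index $i$. Then $\nu(p_i)$ lies in $A_i^\top((\partial_t\beta)^\perp)$. This is a proper subspace of $\RR^d$, and it depends only on $a$, in a semialgebraic way. Choose a non-zero semialgebraic vector field $w(a)$ orthogonal to it. This field is Nash on a dense open set. We thus find $p^*\in P$ and open balls $B_j\subset\RR^d$ centred at $p_j^*$ such that $w\circ\pi$ is Nash on $\prod_jB_j$ and
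\begin{equation}\label{eq:orth}
\lan\nu(x_i),w(\pi(x))\ran=0
\end{equation}
whenever $x_j\in M\cap B_j$ for all $j$.

A Nash function on $B_j$ that vanishes on $M\cap B_j$ is identically zero, because otherwise its zero set would lie in an algebraic hypersurface. We apply this to the variables $x_j$, $j\neq i$, one after another. It follows that~\eqref{eq:orth} holds for $x_i\in M\cap B_i$ and \emph{arbitrary} $x_j\in B_j$, $j\neq i$. For $x_i\in M$ close to $p_i^*$ we may therefore take $x_j=p_j^*+x_i-p_i^*$, and we obtain $\lan\nu(x_i),w(\pi(p^*))\ran=0$. By analyticity, all normals of $M$ are orthogonal to one non-zero vector, which is impossible. This proves the first claim.

Now suppose that $\beta$ is affine. Then $q=b_0+\sum_iA_ip_i$ with a constant vector $b_0$ and constant matrices $A_i$ whose sum is the identity. By analytic continuation, this point lies in $M$ for all $p\in M^d$. Taking all $p_i$ equal gives $M+b_0\subset M$, so $b_0=0$. Let $h_K$ be the support function of $K$, let $y\in M$ and put $u=\nu(y)$. Maximising $\lan u,q\ran$ over $p\in M^d$, we get
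$$
\sum_ih_K(A_i^\top u)\leq h_K(u)=\sum_i\lan A_i^\top u,y\ran.
$$
Thus $y$ maximises each of the functionals $\lan A_i^\top u,\cdot\,\ran$ on $K$, which means that $A_i^\top u$ is a non-negative multiple of $u$. As $u$ is an arbitrary unit vector, $q=\sum_ic_ip_i$ with constants $c_i\geq0$ of sum $1$. If $0<c_i<1$ for some $i$, then $c_iy+(1-c_i)y'\in M$ for all $y,y'\in M$. This is false for the endpoints of a chord through the origin. Hence $q=p_i$ for some $i$, contrary to~\eqref{eq:q}.
\end{proof}

\subsection{The bound for exceptional tuples}

\begin{proposition}\label{prop:trans}
If no non-zero polynomial vanishes on $M$, then $\#\cE(R)=O(R^{n-1/4})$.
\end{proposition}
\begin{proof}
Let $B=\lceil R\rceil$ and $\lambda=R/B\in[\frac12,1]$. If $(a,b)$ is an integer point of $RH$, then $(a,b)/B$ is a rational point of $\lambda H$ of height $O(B)$. Apply Lemma~\ref{lem:blocks} to the family of the sets $\lambda H$, with $\eps=1/12$. It suffices to show that each of the resulting cells $X$ for which $X\cap\lambda H$ has non-empty interior in $X$ accounts for $O(B^{n-1/3})$ tuples $a$.

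If the projection of $X$ to $\RR^n$ has dimension less than $n$, this follows from (A). Otherwise the projection $X\to\RR^n$ is a submersion, because $X$ is a cylindrical cell. We apply Lemma~\ref{lem:families} near an interior point of $\lambda^{-1}X\cap H$. Its first assertion shows that $\dim X=n$, so $X$ is the graph of a Nash map. By the second assertion this map is not affine. The Zariski closure of $BX$ is therefore an irreducible $n$-dimensional variety of bounded degree which is not an affine subspace, and (B) applies.
\end{proof}

\section{Exceptional tuples for algebraic boundaries}\label{sec:alg}

We call a polynomial $F\in\CC[x_1,\ldots,x_d]$ \textbf{admissible} if it is irreducible over $\CC$ and the directional derivative $\partial_wF$ is non-zero for every $w\in\CC^d\setminus\{0\}$. An admissible polynomial has degree at least $2$, and distinct translations of it give distinct polynomials. We first prove an arithmetic statement about such polynomials and apply it to $M$ in Section~\ref{subsec:end}.

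\begin{proposition}\label{prop:arith}
Let $F$ be admissible with coefficients in a number field $k_0$, and let $C\geq1$. There is $\delta>0$ such that the following holds for all $B\geq2$ and all algebraic numbers $\rho\neq0$ of degree at most $C$ and height at most $B^C$. The number of $a\in[B]^n$ for which the polynomials
$$
F(x+\rho a_0),\ \ldots,\ F(x+\rho a_{d-1}),\ F(x+\rho b)
$$
have a common zero $x\in\CC^d$ for some $b\in[B]^d\setminus\{a_0,\ldots,a_{d-1}\}$ is $O_{F,C}(B^{n-\delta})$.
\end{proposition}

Until the end of its proof we keep this notation and put $k:=k_0(\rho)$. Constants do not depend on $B$ or $\rho$. A property holds for \emph{generic} $a\in\CC^n$ if it holds outside a hypersurface depending only on $F$. In that case it holds at $\rho a$ for all but $O(B^{n-1})$ points $a\in[B]^n$. Heights of size $B^{O(1)}$ are preserved by a bounded number of field operations, and by passing to roots or suitably normalised factors of polynomials of bounded degree; see~\cite[Chapter~1]{BG}.

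\subsection{Intersections of translates}

Let $V:=\{F=0\}\subset\CC^d$ and
$$
P(a):=\{x\in\CC^d:F(x+a_i)=0\text{ for }0\leq i<d\}.
$$
Let $\cT$ be the complex linear span of all translates of $F$. It is also spanned by the partial derivatives of $F$ of all orders. Hence it is finite-dimensional, is defined over $k_0$ and contains the constants. The next lemma adapts the classical fact that a transversal linear section of an irreducible projective variety spans the linear space that cuts it out.

\begin{lemma}\label{lem:span}
For generic $a\in\CC^n$ the set $P(a)$ is finite and non-empty, and every $G\in\cT$ that vanishes on $P(a)$ is a linear combination of the polynomials $F_i:=F(\,\cdot+a_i)$, $0\leq i<d$.
\end{lemma}
\begin{proof}
No derivative $\partial_wF$ with $w\neq0$ is divisible by $F$. So the gradients of $F$ at the points of $V$ span $\CC^d$, and $\det(\nabla F(p_0),\ldots,\nabla F(p_{d-1}))$ is not identically zero on the irreducible $n$-dimensional variety $V^d$. Where it is non-zero, $\pi:V^d\to\CC^n$ is a local isomorphism. Thus $\pi$ is dominant, and for generic $a$ the set $P(a)$ is finite, non-empty and consists of simple zeros of $(F_0,\ldots,F_{d-1})$.

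Let $\varphi:\CC^d\to\PP(\cT^*)$ send $x$ to the evaluation at $x$. This is an orbit map for the action of $\CC^d$ by translations. It is injective, since $1\in\cT$ and distinct translates of $F$ are distinct. Hence $\varphi$ is an isomorphism onto an open subset of the closure $X$ of its image, and the closed set $\partial X:=X\setminus\varphi(\CC^d)$ has dimension at most $d-1$.

Each translate $F(\,\cdot+y)$ defines a hyperplane $L_y\subset\PP(\cT^*)$. These hyperplanes have no common point. So for any given closed subset of $\PP(\cT^*)$, a general $L_y$ contains none of its components. Applying this $d$ times, we find $y_0,\ldots,y_{d-1}$ with $\partial X\cap\bigcap_iL_{y_i}=\emptyset$. This condition is Zariski open and invariant under simultaneous translation of the $y_i$. Hence, for generic $a$,
\begin{equation}\label{eq:section}
X\cap L_{a_0}\cap\ldots\cap L_{a_{d-1}}=\varphi(P(a)).
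\end{equation}

Suppose that $G\in\cT$ vanishes on $P(a)$ and is not a linear combination of the $F_i$. Consider the map
$$
\psi=(F_0:\ldots:F_{d-1}:G):\CC^d\setminus P(a)\to\PP^d.
$$
The closure of its image is irreducible and lies in no hyperplane, since $F_0,\ldots,F_{d-1},G$ are linearly independent. It also contains a hyperplane, namely the set of limits of $\psi(p+sw)$, as $s\to0$, where $p\in P(a)$ is fixed and $w\neq0$ varies. So the image is dense, and there are points $x_j$ with $G(x_j)\neq0$ and
\begin{equation}\label{eq:ratio}
F_i(x_j)/G(x_j)\to0,\qquad 0\leq i<d.
\end{equation}
Every accumulation point of $\varphi(x_j)$ lies in the set~\eqref{eq:section}. Thus a subsequence of $(x_j)$ converges to some $p\in P(a)$. Near $p$ we have $|G(x)|=O(\|x-p\|)=O(\max_i|F_i(x)|)$, because $p$ is a simple zero. This contradicts~\eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:galois}
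For all but $O(B^{n-1/3})$ points $a\in[B]^n$, the elements of $P(\rho a)$ are algebraic and conjugate to each other over $k$.
\end{lemma}
\begin{proof}
Via $\pi$, the function field $k_0(V^d)$ is a finite extension of $k_0(a)$, generated by the coordinates of $p_0$. Some linear form in these coordinates with integer coefficients is a primitive element. Let $f(a,Y)\in k_0(a)[Y]$ be its monic minimal polynomial. It stays irreducible over $\CC(a)$, since $V^d$ is irreducible over $\CC$. For generic $a$ the linear form maps $P(a)$ bijectively onto the roots of $f(a,Y)$. We may assume that $\deg_Yf\geq2$, and we have to show that $f(\rho a,Y)$ is rarely reducible over $k$.

By Bertini's irreducibility theorem~\cite{Jouanolou}, there is a primitive vector $u\in\ZZ^n$ such that $f(a+Tu,Y)$ is defined and irreducible over $\CC(T)$ for generic $a$. The points $a\in[B]^n$ for which $\rho a$ is generic are covered by $O(B^{n-1})$ progressions $\{a+tu:|t|\leq2B\}$, each of them based at such a point. Fix one of these progressions, and put $f_a(T,Y):=f(\rho a+\rho Tu,Y)$. This polynomial is irreducible over $k(T)$.

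We pass from $k$ to $\QQ$ by Kronecker's norm construction. Let $\theta$ be a generator of $k$ of height $B^{O(1)}$, and let $y$ be a root of $f_a$. For some bounded integer $j$, the element $y+j\theta$ generates $k(T,y)$ over $\QQ(T)$. Hence
$$
h(T,Y):=\prod_{\sigma:k\hookrightarrow\CC}f_a^\sigma(T,Y-j\theta^\sigma)
$$
is irreducible in $\QQ(T)[Y]$. After clearing denominators it becomes an irreducible element of $\ZZ[T,Y]$ of bounded degree and height $B^{O(1)}$. Apart from boundedly many integers $t$, a factorisation of $f_a(t,Y)$ over $k$ yields a factorisation of $h(t,Y)$ over $\QQ$. By (D), this happens for $O(B^{2/3})$ values $|t|\leq2B$.
\end{proof}

\subsection{Linear relations between translates}

The last two lemmas will reduce Proposition~\ref{prop:arith} to counting polynomial identities
\begin{equation}\label{eq:relation}
F(x+\rho b)=\sum_{i=0}^{d-1}c_iF(x+\rho a_i),\qquad c=(c_0,\ldots,c_{d-1})\in\CC^d.
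\end{equation}
Comparing the terms of highest degree shows that $\sum_ic_i=1$. We first treat a fixed vector $c$, and then show that only few vectors $c$ are relevant.

\begin{lemma}\label{lem:fixed}
Uniformly in $c$, there are $O(B^{n-1/3})$ pairs $(a,b)\in[B]^{n+d}$ that satisfy~\eqref{eq:relation} and $b\notin\{a_0,\ldots,a_{d-1}\}$.
\end{lemma}
\begin{proof}
The complex solutions $(a,b)$ form an algebraic set of bounded degree. Its projection to the variable $a$ is injective, so its dimension is at most $n$. By (B), we only have to consider components that are $n$-dimensional affine subspaces. Such a component is a graph $b=b_0+\sum_{i\geq1}A_ia_i$. Setting $a=0$ in~\eqref{eq:relation} gives $b_0=0$. Differentiating once at $a=0$ gives $\partial_{A_iw}F=c_i\partial_wF$ for all $w$, so $A_iw=c_iw$. Differentiating twice and using $\deg F\geq2$, we get $c_i^2=c_i$ and $c_ic_j=0$ for distinct $i,j\geq1$. Hence $b\in\{a_0,\ldots,a_{d-1}\}$ on the whole component.
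\end{proof}

The next lemma is a variant of the sieve of Ekedahl~\cite{Ekedahl} and Poonen~\cite{Poonen}, in which the polynomials and the field may vary with $B$.

\begin{lemma}\label{lem:gcd}
Let $s\geq0$, $D\in\NN$ and $\eta\in(0,1)$. Let $k$ be a number field of degree at most $D$, and let $f_1,\ldots,f_r$, $r\leq D$, be polynomials over $k$ in $s$ variables, of degree at most $D$ and height at most $B^D$. Assume that they are not all zero and have no non-constant common factor. Let $\fc$ be the fractional ideal generated by all their coefficients. For $z\in\ZZ^s$ define the integral ideal
$$
\fg(z):=\fc^{-1}\,(f_1(z),\ldots,f_r(z)).
$$
Then $\fg(z)$ is non-zero and has norm at most $B^\eta$ for all but $O(B^{s-\delta})$ points $z\in[B]^s$. Here $\delta>0$ and the implied constant depend only on $s$, $D$ and $\eta$.
\end{lemma}
\begin{proof}
After multiplication by an integer of size $B^{O(1)}$, the coefficients lie in the ring of integers $\cO_k$. We use induction on $s$. For $s=0$ we have $\fg=\cO_k$. For $s\geq1$ write $z=(z',t)$. The coefficients of the $f_j$ with respect to $t$ are polynomials in $z'$. They satisfy the hypotheses with a larger $D$ and with the same $\fc$. Let $\fg'(z')$ be the ideal associated with them.

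Two suitable linear combinations of the $f_j$ with bounded integer coefficients are non-zero and coprime. If one of them does not involve $t$, call it $Q$. Otherwise let $Q$ be their resultant with respect to $t$. Then $Q\in\cO_k[z']$ is non-zero, has bounded degree and height $B^{O(1)}$, and belongs to the ideal of $\cO_k[z]$ generated by the $f_j$. By the induction hypothesis, we may restrict attention to a fixed $z'\in[B]^{s-1}$ for which $Q(z')\neq0$ and $\fg'(z')$ is non-zero of norm at most $B^{\eta/2}$.

Every ideal $\fg(z',t)$ divides $Q(z')$. So it is non-zero, and by the divisor bound it takes $O(B^\eps)$ values, for any $\eps>0$. Fix a value $\fg$ of norm greater than $B^\eta$. Suppose that $\fg(z',t)=\fg$ for $D+1$ distinct integers $t$, and let $\Delta$ be their Vandermonde determinant. Solving for the coefficients of the polynomials $f_j(z',\cdot\,)$ gives $\Delta\,\fc\,\fg'(z')\subset\fc\,\fg$. Taking norms, we obtain $|\Delta|^D\geq B^{\eta/2}$. Hence these integers do not fit into an interval shorter than $B^{\eta'}$, where $\eta'=\eta/(D^2(D+1))$. So the value $\fg$ is taken for $O(B^{1-\eta'})$ integers $|t|\leq B$. It remains to choose $\eps=\eta'/2$.
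\end{proof}

\begin{lemma}\label{lem:few}
There are $\delta>0$ and a set $S\subset\CC^d$ with $O(B^{1/6})$ elements such that, for all but $O(B^{n-\delta})$ points $a\in[B]^n$, every identity~\eqref{eq:relation} with $b\in[B]^d$ has $c\in S$.
\end{lemma}
\begin{proof}
Let $G_1,\ldots,G_N\in k_0[x]$ be a basis of $\{G\in\cT:G(0)=0\}$, and put $\Phi(y):=(G_j(\rho y))_{j=1}^N$. The polynomial map $\Phi:\CC^d\to\CC^N$ is injective. The identity~\eqref{eq:relation} says that $G(\rho b)=\sum_ic_iG(\rho a_i)$ for every translate $G$ of $F$, and hence for every $G\in\cT$. As $a_0=0$, it follows that
\begin{equation}\label{eq:Phi}
\Phi(b)=\sum_{i=1}^{d-1}c_i\Phi(a_i).
\end{equation}

Let $f_1,\ldots,f_r\in k[a]$ be the minors of order $d-1$ of the matrix with columns $\Phi(a_1),\ldots,\Phi(a_{d-1})$. They have bounded degree and height $B^{O(1)}$. At a common zero of these minors, some $\Phi(a_i)$ lies in the span of the other $d-2$ columns. Since $\Phi$ is injective, this confines $a_i$ to a set of dimension at most $d-2$. So the common zero set has dimension at most $d(d-2)+d-2=n-2$. Thus the minors have no non-constant common factor, and Lemma~\ref{lem:gcd} applies to them. We may assume that $f_1\neq0$.

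Let $\eta\in(0,1)$. We discard the exceptions of Lemma~\ref{lem:gcd}. We also discard those $a$ for which
$$
|f_1^\sigma(a)|<B^{-\eta}\max_{[-B,B]^n}|f_1^\sigma|
$$
for some embedding $\sigma:k\hookrightarrow\CC$. By the Remez inequality of Brudnyi and Ganzburg~\cite{BrudnyiGanzburg}, applied to the real polynomial $|f_1^\sigma|^2$, this inequality defines a subset of $[-B,B]^n$ of volume $O(B^{n-\delta})$. By (A), we have discarded $O(B^{n-\delta})$ points altogether, where $\delta>0$ depends on $\eta$.

Consider one of the remaining points $a$ and an identity~\eqref{eq:relation} with $b\in[B]^d$. For $i\geq1$ let $a^{(i)}\in[B]^n$ arise from $a$ by replacing $a_i$ by $b$. By~\eqref{eq:Phi},
$$
c_if_j(a)=f_j(a^{(i)})\in\fc,\qquad1\leq j\leq r.
$$
Hence $c_i\in k$, we have $c_i\,\fg(a)\subset\cO_k$, and all conjugates of $c_i$ have modulus at most $B^\eta$. Let $q\leq B^\eta$ be the norm of $\fg(a)$. Since $q\in\fg(a)$, the number $qc_i$ is an algebraic integer of bounded degree whose conjugates have modulus at most $B^{2\eta}$. Counting minimal polynomials, and recalling that $\sum_ic_i=1$, we see that $c$ belongs to a set of $O(B^{C'\eta})$ vectors. Here $C'$ does not depend on $\eta$, so we can choose $\eta$ with $C'\eta\leq1/6$.
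\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arith}]
Discard the $O(B^{n-\delta})$ points $a$ that are excluded in Lemma~\ref{lem:galois} or Lemma~\ref{lem:few}, or for which $\rho a$ is not generic in the sense of Lemma~\ref{lem:span}. Let $a$ be a remaining point, and let $b$ be as in the proposition. The polynomial $F(x+\rho b)$ has coefficients in $k$ and vanishes at one point of $P(\rho a)$. By Lemma~\ref{lem:galois} it vanishes on all of $P(\rho a)$. By Lemma~\ref{lem:span} it satisfies an identity~\eqref{eq:relation}, and $c\in S$ by Lemma~\ref{lem:few}. According to Lemma~\ref{lem:fixed}, this leaves $O(B^{1/6}B^{n-1/3})$ possibilities for $a$.
\end{proof}

\subsection{Specialisation and proof of the main result}\label{subsec:end}

The equation of $M$ and the number $R$ may be transcendental. We now replace them by algebraic data without losing more than a few exceptional tuples.

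\begin{proposition}\label{prop:alg}
If some non-zero polynomial vanishes on $M$, then $\#\cE(R)=O(R^{n-\delta})$ for some $\delta>0$.
\end{proposition}
\begin{proof}
Since $M$ is analytic and connected, a polynomial $F$ that is irreducible over $\CC$ vanishes on $M$. The singular locus of $\{F=0\}$ has dimension at most $d-2$. So $\nabla F$ is a non-zero complex multiple of $\nu$ on a dense subset of $M$. As the normals span $\RR^d$, the polynomial $F$ is admissible.

Let $\cA\subset\CC$ be the $\QQ$-algebra generated by the coefficients of $F$. For a homomorphism $\chi:\cA\to\CC$, a superscript $\chi$ means that $\chi$ is applied to the coefficients of a polynomial. The set $P(a)$ is finite for generic $a$. Hence there is a non-zero $\Delta\in\cA[a]$ such that
$$
\cA[a,1/\Delta][x]\big/\big(F(x+a_0),\ldots,F(x+a_{d-1})\big)
$$
is a free module of finite rank over $\cA[a,1/\Delta]$. Let $E\in\cA[a,b]$ be the determinant of multiplication by $F(x+b)$ on this module, multiplied by a suitable power of $\Delta$. The construction commutes with base change. Thus, for every $\chi$ and all $(a,b)\in\CC^{n+d}$ with $\Delta^\chi(a)\neq0$,
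\begin{equation}\label{eq:elim}
\begin{split}
E^\chi(a,b)=0\quad\Longleftrightarrow\quad&F^\chi(x+a_0),\ldots,F^\chi(x+a_{d-1}),F^\chi(x+b)\\
&\text{have a common zero }x\in\CC^d.
\end{split}
\end{equation}

By the Bertini--Noether theorem~\cite[Section~9.4]{FJ}, irreducibility over $\CC$ is preserved by every specialisation at which a certain non-zero element of $\cA$ does not vanish. The same is true of the linear independence of the first partial derivatives. So there is $\gamma\in\cA\setminus\{0\}$ such that $F^\chi$ is admissible and $\Delta^\chi\neq0$ whenever $\chi(\gamma)\neq0$. Let $W\subset\cA$ be the $\QQ$-span of the products of two coefficients of $E$. By the Nullstellensatz, for each non-zero $w\in W$ there is $\chi:\cA\to\overline\QQ$ with $\chi(\gamma w)\neq0$. Since $W$ is finite-dimensional, a \emph{finite} list of such homomorphisms suffices for all $w$. We fix this list. It does not depend on $R$, and the image of each of its members is a number field.

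Now let $R$ be large, $B=R\operatorname{diam}K$ and $\rho_0=1/R$. For each $a\in\cE(R)$ choose a lattice point $b=b(a)$ as in the definition of exceptional tuples. Then $(a,b)\in[B]^{n+d}$. Discard the $O(B^{n-1})$ tuples with $\Delta(\rho_0a)=0$. For the remaining ones, \eqref{eq:elim} for the inclusion $\cA\subset\CC$ shows that $\rho_0$ is a root of
$$
E_a(t):=E(ta,tb(a))\in\cA[t].
$$
We claim that, for some $\chi$ in our list, the polynomials $E_a^\chi$ have a common algebraic root $\rho\neq0$ of bounded degree and height $B^{O(1)}$.

If all $E_a$ are zero, take any $\chi$ in the list and $\rho=1$. Otherwise fix a non-zero $E_a$, and let $\alpha$ and $\alpha'$ be its highest and lowest non-zero coefficients. Choose $\chi$ in the list with $\chi(\alpha\alpha')\neq0$. As $\rho_0$ is integral over $\cA[1/\alpha]$, the map $\chi$ extends to a homomorphism $\cA[1/\alpha,\rho_0]\to\overline\QQ$. The image $\rho$ of $\rho_0$ is a common root of all the specialised polynomials. It is non-zero, because $\rho_0$ is a root of the fixed polynomial divided by its lowest power of $t$, and $\chi(\alpha')\neq0$. The coefficients of the fixed polynomial $E_a^\chi\neq0$ lie in $\chi(\cA)$ and have height $B^{O(1)}$. This proves the claim.

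Finally, discard the $O(B^{n-1})$ tuples with $\Delta^\chi(\rho a)=0$. By~\eqref{eq:elim}, all remaining elements of $\cE(R)$ are counted in Proposition~\ref{prop:arith} for $F^\chi$ and $\rho$. Since the list is finite, the resulting bound is uniform in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:trans} and~\ref{prop:alg}, we have $\#\cE(R)=O(R^{n-\delta})$ in all cases. The theorem follows from Proposition~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
We use the good points from the proof of Proposition~\ref{prop:reduction}. All but $o(R^n)$ elements of $\cV(R)$ are good, and the map sending a good point $p$ to the configuration of $J_p$ is exactly $d!$-to-one. By~\eqref{eq:upper}, its image contains all but $o(R^n)$ configurations. For these configurations the cell has a unique lowest point, and the tuple in the statement is a uniformly random permutation of $p$. It is therefore enough to find the weak limit of the uniform distribution on $\cV(R)$.

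Let $f$ be a continuous function on $M^d$. For $a\notin Z$ let $\widehat f(a)$ be the sum of $f$ over the preimages of $a$ under $\pi$, and put $\widehat f=0$ on $Z$. This function is bounded, compactly supported and continuous outside the closed null set $Z$. So it is Riemann integrable, and the area formula gives
$$
R^{-n}\sum_{p\in\cV(R)}f(p)=R^{-n}\sum_{a\in\ZZ^n}\widehat f(a/R)\longrightarrow\int_{M^d}f(p)\,|\det(\nu(p_0),\ldots,\nu(p_{d-1}))|\,\dint p,
$$
as $R\to\infty$. Dividing by the same relation for $f=1$ and using~\eqref{eq:zonoid} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BW} F. Barroero and M. Widmer: Counting lattice points and o-minimal structures. Int. Math. Res. Not. IMRN \textbf{2014}, 4932--4957.

\bibitem{BM} \'E. Baudrier and L. Mazo: Combinatorics of the Gauss digitization under translation in 2D. J. Math. Imaging Vision \textbf{61} (2019), 224--236.

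\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy: \emph{Real Algebraic Geometry}. Springer (1998).

\bibitem{BG} E. Bombieri and W. Gubler: \emph{Heights in Diophantine Geometry}. Cambridge University Press (2006).

\bibitem{BrudnyiGanzburg} Yu. A. Brudnyi and M. I. Ganzburg: On an extremal problem for polynomials in $n$ variables. Math. USSR Izv. \textbf{7} (1973), 345--356.

\bibitem{DM} L. van den Dries and C. Miller: Geometric categories and o-minimal structures. Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{Ekedahl} T. Ekedahl: An infinite version of the Chinese remainder theorem. Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{FJ} M. D. Fried and M. Jarden: \emph{Field Arithmetic}. Third edition, Springer (2008).

\bibitem{HZ06} M. N. Huxley and J. \v{Z}uni\'c: Different digitisations of displaced discs. Found. Comput. Math. \textbf{6} (2006), 255--268.

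\bibitem{HZ10} M. N. Huxley and J. \v{Z}uni\'c: The number of configurations in lattice point counting I. Forum Math. \textbf{22} (2010), 127--152.

\bibitem{HZ13} M. N. Huxley and J. \v{Z}uni\'c: The number of configurations in lattice point counting II. Proc. Lond. Math. Soc. \textbf{107} (2013), 1331--1352.

\bibitem{Jouanolou} J.-P. Jouanolou: \emph{Th\'eor\`emes de Bertini et applications}. Birkh\"auser (1983).

\bibitem{Kendall} D. G. Kendall: On the number of lattice points inside a random oval. Quart. J. Math. Oxford \textbf{19} (1948), 1--26.

\bibitem{Pila95} J. Pila: Density of integral and rational points on varieties. Ast\'erisque \textbf{228} (1995), 183--187.

\bibitem{Pila11} J. Pila: O-minimality and the Andr\'e--Oort conjecture for $\CC^n$. Ann. of Math. \textbf{173} (2011), 1779--1840.

\bibitem{PW} J. Pila and A. J. Wilkie: The rational points of a definable set. Duke Math. J. \textbf{133} (2006), 591--616.

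\bibitem{PZ} J. Pila and U. Zannier: Rational points in periodic analytic sets and the Manin--Mumford conjecture. Rend. Lincei Mat. Appl. \textbf{19} (2008), 149--162.

\bibitem{Poonen} B. Poonen: Squarefree values of multivariable polynomials. Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem{Schneider} R. Schneider: \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press (2014).

\bibitem{SW} R. Schneider and W. Weil: \emph{Stochastic and Integral Geometry}. Springer (2008).

\bibitem{Walkowiak} Y. Walkowiak: Th\'eor\`eme d'irr\'eductibilit\'e de Hilbert effectif. Acta Arith. \textbf{116} (2005), 343--362.

\end{thebibliography}

\end{document}
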